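\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem 1}
\newtheorem*{theoremB}{Theorem 2}
\newtheorem*{theoremC}{Theorem 3}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Stable Lattices, Entropy, and Theta Functions]{Stable Lattices, Entropy, and Differential Inequalities for Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Regev and Stephens-Davidowitz asked whether $\Z^n$ has the largest Gaussian mass among stable lattices. We do not settle this question. We consider its analogue for the capacity of the mod-lattice channel, and we prove that analogue up to $1/10$ of a nat per dimension, in every rank and at every noise level. We also show that the canonical filtration of any lattice determines its capacity to within a quarter of a bit per dimension. Both results come from a matrix Riccati inequality for the theta function of an arbitrary lattice. For the Gaussian mass itself, we show that the Darboux--Halphen equations hold in every rank as inequalities, with equality for $\Z^n$.
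\end{abstract}

\maketitle

\section*{Introduction}

Minkowski's theorem says that a lattice of small determinant has many short vectors. Converses to it are usually phrased in terms of the \emph{Gaussian mass}
\[ \Theta_L(t):=\sum_{x\in L}e^{-\pi t|x|^2}\qquad (t>0) \]
of a lattice $L\subset\R^n$. One calls $L$ \emph{stable} if $\det L=1$ and every sublattice has determinant at least $1$. Regev and Stephens-Davidowitz \cite{RSD24} proved Dadush's conjecture that stable lattices have small Gaussian mass, and they asked whether
\begin{equation}\label{eq:RSD}
 \Theta_L(t)\leq \Theta_{\Z^n}(t)
\end{equation}
for all stable $L$ and all $t>0$.

They proved \eqref{eq:RSD} when $t$ is very large or very small in terms of $n$. The corresponding inequality for the Epstein zeta function was obtained in \cite{ERS}. Kominers established \eqref{eq:RSD} for integral unimodular lattices of rank at most $32$ \cite{K1} and for lattices built from binary self-dual codes \cite{K2}, and Shi, Dai, and Sol\'e \cite{SDS} treated extremal unimodular lattices. For general lattices, Letwin, Reis, and Rothvoss \cite{LRR} recently derived a reverse Minkowski theorem from a log-concave lift of the lattice.

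In this paper we mainly study an entropic counterpart of $\Theta_L$. Let $\gamma_s(y):=(2\pi s)^{-n/2}e^{-|y|^2/2s}$, give $T:=\R^n/L$ its Haar probability measure, and set
\begin{equation}\label{eq:ps}
 p_s(y):=\det L\sum_{x\in L}\gamma_s(y+x)=\sum_{k\in L^*}e^{-2\pi^2s|k|^2+2\pi i\,k\cdot y}.
\end{equation}
This is the heat kernel of $T$, and also the Jacobi theta function of the dual lattice $L^*$. Its maximum is $p_s(0)=\Theta_{L^*}(2\pi s)$. Replacing the maximum of $\log p_s$ by its mean under $p_s$ gives
\[ C_L(s):=\int_T p_s\log p_s. \]
This is the capacity of the mod-$L$ channel with noise variance $s$ \cite{FTC}, which arises in lattice coding and in the study of wiretap channels \cite{LLBS}. Logarithms are natural, so that one bit equals $\log 2$ nats. Since the dual of a stable lattice is stable, the analogue of \eqref{eq:RSD} is
\begin{equation}\label{eq:entRSD}
 C_L(s)\leq C_{\Z^n}(s).
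\end{equation}
\emph{We prove neither \eqref{eq:RSD} nor \eqref{eq:entRSD}.} What we obtain is \eqref{eq:entRSD} with a small explicit loss per dimension, uniformly in $n$ and $s$.

The main tool concerns the normalized Fisher information matrix
\[ J_L(s):=s\int_T p_s\,(\nabla\log p_s)(\nabla\log p_s)^{\mathsf T}. \]
For symmetric matrices, we write $A\succ B$ (resp.\ $A\succeq B$) if $A-B$ is positive definite (resp.\ semidefinite). The following is proved in Section~\ref{sec:theta}.

\begin{theoremA}
For every lattice $L$ and every $s>0$, the matrix $J=J_L(s)$ satisfies $0\prec J\prec I$ and
\begin{equation}\label{eq:Riccati}
 -s\frac{dJ}{ds}\succ 2J(I-J).
\end{equation}
Consequently, $s^{-2}(J_L(s)^{-1}-I)$ is strictly increasing in $s$, and $C_L(s)$ is a strictly convex function of $\log s$.
\end{theoremA}

\begin{remark}
The formula for the derivative of Fisher information along the heat flow goes back to McKean \cite{McK}; see \cite{GWSV} for its counterpart in estimation theory. For general initial data it yields only $-sJ'\succeq -J(I-J)$, which does not determine the sign of $J'$. Our improvement uses parity to sharpen the Gaussian Poincar\'e inequality, a device familiar from \cite{CFM}.
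\end{remark}

Comparing with a scalar solution of the equation associated to \eqref{eq:Riccati} leads to our main result.

\begin{theoremB}
If $L\subset\R^n$ is stable, then for all $s>0$,
\begin{equation}\label{eq:main}
 C_L(s)<\frac n4\log\left(1+\frac1{(2\pi es)^2}\right)<C_{\Z^n}(s)+\frac n{10}.
\end{equation}
\end{theoremB}

An arbitrary lattice is built from rescaled stable lattices through its canonical filtration. Let $\lambda_1<\dots<\lambda_m$ be the scaling factors and $n_1,\dots,n_m$ the ranks of the pieces (see Proposition~\ref{prop:stable}), and put $\log^+y:=\max(\log y,0)$.

\begin{corollary}
For every lattice $L\subset\R^n$ and every $s>0$,
\[ \sum_{j=1}^m\frac{n_j}2\log^+\frac{\lambda_j^2}{2\pi es}\ \leq\ C_L(s)\ <\ \sum_{j=1}^m\frac{n_j}4\log\left(1+\frac{\lambda_j^4}{(2\pi es)^2}\right). \]
In particular, $C_L(s)$ exceeds the left-hand side by less than $n/4$ bits. The constant $1/4$ cannot be replaced by $1/7$.
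\end{corollary}

\begin{remark}
The strategy of maximizing over the set of stable lattices and treating its boundary by induction is taken from \cite{RSD24} and \cite{SW}. The difficulty in this strategy lies in interior local maxima, which do occur for the Gaussian mass \cite{HMTVZ}. We maximize over the lattice and the noise level together, and Theorem~1 then rules out an interior maximum.
\end{remark}

Theorem~2 and its corollary are proved in Section~\ref{sec:proofs}.

Our last result returns to the Gaussian mass. The logarithmic derivatives of Jacobi's three theta constants satisfy the Darboux--Halphen system, and it is natural to ask what remains of this system in higher rank. For $a,b\in\R^n$, define
\[ A_a(t):=\sum_{y\in L+a}e^{-\pi t|y|^2},\qquad B_b(t):=\sum_{x\in L}\cos(2\pi\,b\cdot x)e^{-\pi t|x|^2}. \]
Both are positive, the second by Poisson summation. Their second moment matrices are
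\[ P_a(t):=\frac{2\pi}{A_a(t)}\sum_{y\in L+a}yy^{\mathsf T}e^{-\pi t|y|^2},\qquad
   Q_b(t):=\frac{2\pi}{B_b(t)}\sum_{x\in L}xx^{\mathsf T}\cos(2\pi\,b\cdot x)e^{-\pi t|x|^2}. \]

\begin{theoremC}
For every lattice $L\subset\R^n$, all $a,b\in\R^n$, and all $t>0$,
\begin{equation}\label{eq:Halphen}
 \frac{d^2}{dt^2}\log\big(A_a(t)B_b(t)\big)\geq \tr\big(P_a(t)Q_b(t)\big).
\end{equation}
Equality holds for all $t$ if $L=\Z^n$ and each pair $(a_j,b_j)$ is one of $(\frac12,0)$, $(0,\frac12)$, $(\frac12,\frac12)$.
\end{theoremC}

\begin{remark}
For $n=1$, the three cases of equality are the three Darboux--Halphen equations. The case $a=b=0$ of \eqref{eq:Halphen} follows from the fourth moment inequality of Regev and Stephens-Davidowitz \cite{RSD17}. Our proof, like theirs, rests on Riemann's decomposition of a product of two theta functions. The same duplication of variables underlies Ginibre's correlation inequalities \cite{Gin}.
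\end{remark}

Section~\ref{sec:halphen} contains the proof of Theorem~3.

\section{Lattices and entropy}\label{sec:lattices}

A sublattice $L'\subset L$ is \emph{primitive} if it is the intersection of $L$ with its real span $E$. In this case we identify $L/L'$ with the orthogonal projection of $L$ to $E^\perp$, so that $\det L=\det L'\cdot\det(L/L')$. Capacities are always computed in the real span of the lattice in question, and the zero lattice has capacity $0$. We use the following standard facts; see \cite{Gra} and \cite[Section~2]{RSD24}.

\begin{proposition}\label{prop:stable}
Let $\mathcal S_n$ be the set of stable lattices, viewed inside the space of lattices of determinant $1$ in $\R^n$.
\begin{itemize}
 \item[(i)] The set $\mathcal S_n$ is compact.
 \item[(ii)] If $L$ is a boundary point of $\mathcal S_n$, then there is a primitive sublattice $L'\neq 0,L$ such that $L'$ and $L/L'$ are stable.
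 \item[(iii)] Every lattice $L$ has a canonical filtration $0=L_0\subset\dots\subset L_m=L$ by primitive sublattices such that $L_j/L_{j-1}$ is $\lambda_j$ times a stable lattice of some rank $n_j\geq1$, where $0<\lambda_1<\dots<\lambda_m$.
\end{itemize}
\end{proposition}

Throughout, $G$ denotes a standard Gaussian vector in $\R^n$. By \eqref{eq:ps}, the image of $\sqrt sG$ in $T$ has density $p_s$. That is,
\begin{equation}\label{eq:unfold}
 \int_T p_s\,h=\E\,h(\sqrt sG)
\end{equation}
for every continuous $L$-periodic function $h$. Thus $C_L(s)$ is the relative entropy of this image with respect to Haar measure. We record its elementary properties.

\begin{lemma}\label{lem:basic}
Let $L\subset\R^n$ be a lattice and $s>0$.
\begin{itemize}
 \item[(i)] For $\lambda>0$, we have $C_{\lambda L}(s)=C_L(s/\lambda^2)$.
 \item[(ii)] If $L'\subset L$ is primitive, then $C_{L/L'}(s)\leq C_L(s)\leq C_{L'}(s)+C_{L/L'}(s)$.
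 \item[(iii)] We have
 \[ 0\leq C_L(s)\leq\sum_{k\in L^*\setminus\{0\}}e^{-4\pi^2s|k|^2}. \]
 \item[(iv)] We have
 \[ 0\leq C_L(s)-\log\det L+\frac n2\log(2\pi es)\leq 2\sum_{x\in L\setminus\{0\}}e^{-|x|^2/8s}. \]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a change of variables.

For (ii), let $E$ be the span of $L'$, and write $Z:=\sqrt sG=Z'+Z''$ with $Z'\in E$ and $Z''\in E^\perp$. The fibers of the map $T\to E^\perp/(L/L')$ are the cosets of $E/L'$. By the chain rule for relative entropy, $C_L(s)-C_{L/L'}(s)$ is the average, over fibers, of the relative entropy of the conditional law of $Z\bmod L$ with respect to the uniform law on the fiber. In particular it is nonnegative. Since $Z'$ and $Z''$ are independent, each conditional law is a mixture of translates of the law of $Z'\bmod L'$. By convexity, its relative entropy is at most $C_{L'}(s)$.

In (iii), the lower bound is Jensen's inequality. The upper bound follows from $\log p_s\leq p_s-1$ and Parseval's identity.

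For (iv), put $r_x:=\gamma_s(Z+x)/\gamma_s(Z)$. Since $\E\log\gamma_s(Z)=-\frac n2\log(2\pi es)$, equation \eqref{eq:unfold} shows that the middle expression equals $\E\log(1+\sum_{x\neq0}r_x)$. Now
\[ 0\leq\log\Big(1+\sum_{x\neq0}r_x\Big)\leq 2\log\Big(1+\sum_{x\neq0}\sqrt{r_x}\Big)\leq2\sum_{x\neq0}\sqrt{r_x}, \]
and $\E\sqrt{r_x}=\int_{\R^n}\sqrt{\gamma_s(z)\gamma_s(z+x)}\,dz=e^{-|x|^2/8s}$.
\end{proof}

\section{The heat equation and the proof of Theorem~1}\label{sec:theta}

\subsection{Derivatives of the capacity}
The function $p=p_s$ is smooth, positive, and even, and it satisfies $\partial_sp=\frac12\Delta p$. Since $T$ is compact, we may differentiate under integrals and integrate by parts freely. We write $u:=\log p$. One integration by parts gives
\begin{equation}\label{eq:JHess}
 J_L(s)=-s\int_Tp\,\nabla^2u.
\end{equation}

\begin{lemma}\label{lem:first}
For every symmetric matrix $S$,
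\[ s\frac{d}{ds}C_L(s)=-\frac12\tr J_L(s),\qquad
   \frac{d}{d\eps}\Big|_{\eps=0}C_{e^{\eps S}L}(s)=\tr\big(SJ_L(s)\big). \]
\end{lemma}

\begin{proof}
For $\Sigma\succ0$, let $p_\Sigma$ be the density on $T$ of a centered Gaussian with covariance $\Sigma$. Its Fourier coefficients are $e^{-2\pi^2k^{\mathsf T}\Sigma k}$. Hence its derivative at $\Sigma=sI$ in a symmetric direction $W$ is $\frac12\tr(W\nabla^2p)$. The corresponding derivative of $\int_Tp_\Sigma\log p_\Sigma$ is
\[ \frac12\int_T(1+u)\tr(W\nabla^2p)=-\frac12\int_Tp\,(\nabla u)^{\mathsf T}W\nabla u=-\frac1{2s}\tr\big(WJ_L(s)\big). \]
Taking $W=sI$ gives the first formula. Next, the map $e^{-\eps S}$ identifies $\R^n/e^{\eps S}L$ with $T$, and it turns the covariance $sI$ into $se^{-2\eps S}$. Taking $W=-2sS$ therefore gives the second formula.
\end{proof}

\begin{lemma}\label{lem:second}
If $v\in\R^n$ and $f:=v\cdot\nabla u$, then
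\[ \frac{d}{ds}\int_Tpf^2=-\int_Tp\,|\nabla f|^2. \]
\end{lemma}

\begin{proof}
From $\partial_su=\frac12\Delta u+\frac12|\nabla u|^2$ we get $\partial_sf=\frac12\Delta f+\nabla u\cdot\nabla f$. Using $p\nabla u=\nabla p$, we find that
\begin{align*}
 \frac{d}{ds}\int_Tpf^2&=\int_T\Big(\frac12f^2\Delta p+pf\Delta f+\nabla p\cdot\nabla(f^2)\Big)\\
 &=\int_Tp\Big(f\Delta f-\frac12\Delta(f^2)\Big)=-\int_Tp\,|\nabla f|^2.\qedhere
\end{align*}
\end{proof}

\subsection{Odd functions of a Gaussian vector}
We need the following form of the Gaussian Poincar\'e inequality.

\begin{lemma}\label{lem:odd}
Let $F\colon\R^n\to\R$ be smooth, odd, and not identically zero. Suppose that $F$ and $\nabla F$ are bounded. Then
\[ \E F(G)^2>|\E\nabla F(G)|^2\qquad\mbox{and}\qquad \E|\nabla F(G)|^2>3\,\E F(G)^2-2\,|\E\nabla F(G)|^2. \]
\end{lemma}

\begin{proof}
Expand $F$ in Hermite polynomials, and let $w_d$ be the squared norm of the component of degree $d$. Then
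\[ \E F(G)^2=\sum_dw_d,\qquad \E|\nabla F(G)|^2=\sum_dd\,w_d,\qquad |\E\nabla F(G)|^2=w_1. \]
As $F$ is odd, $w_d=0$ for even $d$. The differences between the two sides of the asserted inequalities are therefore $\sum_{d\geq3}w_d$ and $\sum_{d\geq5}(d-3)w_d$. A bounded odd polynomial vanishes, so $F$ is not a polynomial. Hence $w_d>0$ for infinitely many $d$, and both differences are positive.
\end{proof}

\subsection{Proof of Theorem~1}
Fix $s>0$ and $v\neq0$, and write $J':=dJ/ds$. With $f$ as in Lemma~\ref{lem:second}, set
\[ F(z):=\sqrt s\,f(\sqrt sz). \]
This function is smooth, odd, and periodic. It is not identically zero, since all Fourier coefficients in \eqref{eq:ps} are nonzero and $L^*$ spans $\R^n$. So Lemma~\ref{lem:odd} applies.

By \eqref{eq:unfold} and \eqref{eq:JHess},
\[ \E F(G)^2=s\int_Tpf^2=v^{\mathsf T}Jv,\qquad \E\nabla F(G)=s\int_Tp\,(\nabla^2u)v=-Jv. \]
By Lemma~\ref{lem:second},
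\[ \E|\nabla F(G)|^2=s^2\int_Tp\,|\nabla f|^2=-s^2\frac{d}{ds}\left(\frac{v^{\mathsf T}Jv}{s}\right)=v^{\mathsf T}(J-sJ')v. \]
Since $v$ was arbitrary, the first inequality of Lemma~\ref{lem:odd} says that $J\succ J^2$, which is equivalent to $0\prec J\prec I$. The second says that $J-sJ'\succ3J-2J^2$, which is \eqref{eq:Riccati}.

Now put $N:=J^{-1}-I$. Multiplying \eqref{eq:Riccati} by $J^{-1}$ on both sides gives $sN'\succ2N$, so $s^{-2}N$ is strictly increasing. Finally, Lemma~\ref{lem:first} and \eqref{eq:Riccati} give
\begin{equation}\label{eq:convex}
 \Big(s\frac{d}{ds}\Big)^2C_L(s)=\frac12\tr(-sJ')>\tr\big(J(I-J)\big)>0.
\end{equation}
This completes the proof. \qed

\section{Proof of Theorem~2 and its Corollary}\label{sec:proofs}

We denote the comparison function by
\[ \chi(s):=\frac14\log\left(1+\frac1{(2\pi es)^2}\right),\qquad\mbox{and we put}\qquad r(s):=\frac1{1+(2\pi es)^2}. \]
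Differentiation shows that
\begin{equation}\label{eq:chi}
 s\frac{d}{ds}\chi=-\frac r2,\qquad \Big(s\frac{d}{ds}\Big)^2\chi=r(1-r).
\end{equation}

\subsection{The case of $\Z^n$}
The heat kernel of $\R^n/\Z^n$ is a product, so $C_{\Z^n}=nC_\Z$. The second inequality in \eqref{eq:main} is therefore contained in the next lemma.

\begin{lemma}\label{lem:Z}
For all $s>0$, we have $C_\Z(s)\geq e^{-4\pi^2s}$ and $\chi(s)<C_\Z(s)+\frac1{10}$.
\end{lemma}

\begin{proof}
Let $w:=e^{-2\pi^2s}=\int_0^1p_s(y)\cos(2\pi y)\,dy$. By Jensen's inequality for the measure $p_s(y)\,dy$,
\[ 2w^2-C_\Z(s)\leq\log\int_0^1e^{2w\cos2\pi y}\,dy=\log\sum_{k\geq0}\frac{w^{2k}}{k!^2}\leq w^2. \]
This is the first claim.

For the second, put $\xi:=2\pi es$ and $g(\xi):=\frac14\log(1+\xi^{-2})=\chi(s)$. If $\xi\leq0.7$, then Lemma~\ref{lem:basic}(iv) gives
\[ \chi(s)-C_\Z(s)\leq\tfrac14\log(1+\xi^2)\leq\tfrac14\log1.49<0.1. \]
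If $\xi\geq1.5$, then $\chi(s)\leq g(1.5)<0.092$.

In the remaining range we use $C_\Z(s)\geq e^{-2\pi\xi/e}$. Let $\ell_1$ and $\ell_2$ be the tangent lines of this convex function at $\xi=0.85$ and $\xi=1.2$, so that $C_\Z(s)\geq\ell_i(\xi)$. Since $g'(\xi)=-1/(2\xi(1+\xi^2))$ is increasing, each $g-\ell_i$ is convex. It thus suffices to bound $g-\ell_1$ at the endpoints of $[0.7,1]$ and $g-\ell_2$ at the endpoints of $[1,1.5]$. We have
\begin{gather*}
 g(0.7)<0.279,\qquad g(1)<0.174,\qquad g(1.5)<0.092,\\
 \ell_1(0.7)>0.188,\qquad \ell_1(1)>0.091,\qquad \ell_2(1)>0.091,\qquad \ell_2(1.5)>0.
\end{gather*}
All four differences are less than $0.1$.
\end{proof}

\subsection{Proof of Theorem~2}
It remains to show that the continuous function
\[ \Phi(L,s):=C_L(s)-n\chi(s) \]
is negative on $\mathcal S_n\times(0,\infty)$. Suppose that this fails, and let $n$ be the least rank in which it does.

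We first check that $\Phi$ attains its supremum. The two sums in Lemma~\ref{lem:basic}(iii) and (iv) are continuous in $L$, and they decrease to $0$ as $s\to\infty$ and $s\to0$, respectively. By Proposition~\ref{prop:stable}(i) and Dini's theorem, the convergence is uniform on $\mathcal S_n$. Moreover, $\chi(s)\to0$ as $s\to\infty$, and $\chi(s)+\frac12\log(2\pi es)\to0$ as $s\to0$. Hence $\Phi(L,s)\to0$ in both limits, uniformly in $L$. As $\Phi$ takes a nonnegative value, it has a global maximum at some point $(L,s)$, and $\Phi(L,s)\geq0$.

Assume that $L$ is a boundary point of $\mathcal S_n$, and take $L'$ as in Proposition~\ref{prop:stable}(ii). By Lemma~\ref{lem:basic}(ii) and the minimality of $n$,
\[ C_L(s)\leq C_{L'}(s)+C_{L/L'}(s)<n\chi(s), \]
which is a contradiction.

So $L$ is an interior point. For every symmetric $S$ of trace zero, $e^{\eps S}L$ is then stable for small $\eps$, and Lemma~\ref{lem:first} gives $\tr(SJ_L(s))=0$. Thus $J_L(s)$ is a scalar matrix. (For $n=1$ this is automatic.) The derivative of $\Phi$ in $s$ also vanishes, so Lemma~\ref{lem:first} and \eqref{eq:chi} show that $J_L(s)=r(s)I$. Now \eqref{eq:convex} and \eqref{eq:chi} give
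\[ \Big(s\frac{\partial}{\partial s}\Big)^2\Phi(L,s)>nr(1-r)-nr(1-r)=0. \]
This is impossible at a maximum, and Theorem~2 follows. \qed

\subsection{Proof of the Corollary to Theorem~2}
Applying Lemma~\ref{lem:basic}(ii) along the canonical filtration, and then Lemma~\ref{lem:basic}(i) and Theorem~2, we get
\[ C_L(s)\leq\sum_{j=1}^mC_{L_j/L_{j-1}}(s)<\sum_{j=1}^mn_j\,\chi(s/\lambda_j^2). \]
This is the upper bound.

For the lower bound, choose $0\leq i\leq m$ so that $\lambda_j^2>2\pi es$ exactly when $j>i$. By Lemma~\ref{lem:basic}(ii) and (iv),
\[ C_L(s)\geq C_{L/L_i}(s)\geq\sum_{j>i}\frac{n_j}2\log\frac{\lambda_j^2}{2\pi es}. \]

Since $\frac14\log(1+y^2)-\frac12\log^+y\leq\frac14\log2$ for all $y>0$, the two bounds differ by at most $n/4$ bits. Finally, take $L=\Z^n$ and $s=1/(2\pi e)$. The lower bound is then $0$, whereas Lemma~\ref{lem:Z} gives
\[ C_L(s)\geq ne^{-2\pi/e}>0.0991\,n>\frac n7\log2. \]
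This proves the last assertion. \qed

\section{Proof of Theorem~3}\label{sec:halphen}

\subsection{Theta decomposition}
Fix $L$, $a$, $b$, and $t$. For a real polynomial $\varphi$ on $\R^n$, set
\[ \mathcal H(\varphi):=\sum_{x\in L}\sum_{y\in L+a}\varphi(y+x)\varphi(y-x)\,e^{2\pi i\,b\cdot x}e^{-\pi t(|x|^2+|y|^2)}. \]
The set $L+a$ is a union of $2^n$ cosets of $2L$. For each such coset $c$, put
\[ h_c(\varphi):=\sum_{z\in c}\varphi(z)\,e^{\pi i\,b\cdot z}e^{-\pi t|z|^2/2}. \]

\begin{lemma}\label{lem:decomp}
We have $\mathcal H(\varphi)=\sum_c|h_c(\varphi)|^2$.
\end{lemma}

\begin{proof}
Substitute $z=y+x$ and $z'=y-x$. This is a bijection from $L\times(L+a)$ to the set of pairs $(z,z')$ in $L+a$ with $z-z'\in2L$. Since
\[ |x|^2+|y|^2=\tfrac12\big(|z|^2+|z'|^2\big)\qquad\mbox{and}\qquad 2\,b\cdot x=b\cdot z-b\cdot z', \]
the pairs with $z,z'\in c$ contribute $h_c(\varphi)\overline{h_c(\varphi)}$.
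\end{proof}

\subsection{The inequality}
For a polynomial $\psi(x,y)$, define the signed average
\[ \langle\psi\rangle:=\frac1{A_aB_b}\sum_{x\in L}\sum_{y\in L+a}\psi(x,y)\cos(2\pi\,b\cdot x)\,e^{-\pi t(|x|^2+|y|^2)}, \]
so that $\langle1\rangle=1$. With $U:=|x|^2+|y|^2$, termwise differentiation and the definitions of $P_a$ and $Q_b$ give
\begin{equation}\label{eq:moments}
 \frac{d^2}{dt^2}\log(A_aB_b)=\pi^2\big(\langle U^2\rangle-\langle U\rangle^2\big),\qquad
 \tr(P_aQ_b)=4\pi^2\big\langle(x\cdot y)^2\big\rangle.
\end{equation}

For $\mu\in\R$, let $\varphi_\mu(z):=|z|^2-\mu$. Then
\[ \varphi_\mu(y+x)\varphi_\mu(y-x)=(U-\mu)^2-4(x\cdot y)^2. \]
This is even in $x$, so in $\mathcal H(\varphi_\mu)$ we may replace $e^{2\pi i\,b\cdot x}$ by $\cos(2\pi\,b\cdot x)$. Therefore
\[ \frac{\mathcal H(\varphi_\mu)}{A_aB_b}=\langle U^2\rangle-\langle U\rangle^2-4\big\langle(x\cdot y)^2\big\rangle+\big(\mu-\langle U\rangle\big)^2. \]
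Minimizing over $\mu$ and using \eqref{eq:moments} and Lemma~\ref{lem:decomp}, we arrive at
\begin{equation}\label{eq:deficit}
 \frac{d^2}{dt^2}\log(A_aB_b)-\tr(P_aQ_b)=\frac{\pi^2}{A_aB_b}\min_{\mu\in\R}\sum_c|h_c(\varphi_\mu)|^2.
\end{equation}
The right-hand side is nonnegative, which proves \eqref{eq:Halphen}.

\subsection{The case of $\Z^n$}
First let $L=\Z$. There are two cosets $c$. In each of the three cases we exhibit a coset $c_0$ and a constant $\kappa>0$ such that
\begin{equation}\label{eq:rankone}
 \mathcal H(\varphi)=\kappa\,|h_{c_0}(\varphi)|^2\qquad\mbox{for all even }\varphi.
\end{equation}
If $a=\frac12$, then $z\mapsto-z$ exchanges the two cosets and conjugates $h_c(\varphi)$. So we may take $c_0=\frac12+2\Z$ and $\kappa=2$. If $(a,b)=(0,\frac12)$, then the terms $z$ and $-z$ cancel on the odd integers. So we may take $c_0=2\Z$ and $\kappa=1$.

Because $2b\in\Z$, the phase $e^{\pi ibz}$ is constant up to sign on $c_0$. Also, $h_{c_0}(1)\neq0$ by \eqref{eq:rankone}, since $\mathcal H(1)=A_aB_b>0$. Hence $\mu:=h_{c_0}(\varphi_0)/h_{c_0}(1)$ is real, and $h_{c_0}(\varphi_\mu)=0$. By \eqref{eq:rankone}, the right-hand side of \eqref{eq:deficit} vanishes.

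For $L=\Z^n$, the series $A_a$ and $B_b$ factor over the coordinates. As $a_j\in\{0,\frac12\}$ and $b_j\in\{0,\frac12\}$, the weights in both series are invariant under a change of sign of any one coordinate, and so $P_a$ and $Q_b$ are diagonal. Both sides of \eqref{eq:Halphen} are thus the sums of the corresponding quantities in rank one, and they are equal. \qed

\end{document}
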